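\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}

\title[Gaps in the support of solutions]
{Gaps in the support of generalized power series solutions of differential and $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{39A13, 34M25 (Primary), 30B10, 12H05 (Secondary)}
\keywords{Gap theorem; Generalized power series; $q$-difference equation; Algebraic differential equation; Eisenstein's theorem.}

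\begin{document}
\begin{abstract}
We prove that an infinite generalized power series whose gaps tend to infinity satisfies no algebraic $q$-difference equation with $|q|\neq1$, whatever its coefficients and whatever the order of the equation. For Laurent series this holds for every $q\neq 0$ which is not a root of unity. Differential equations do have such solutions, for instance the theta series. We show that each of them converges, and becomes globally bounded once a polynomial in the Euler derivation is applied to it. Both results come from a theorem of Eisenstein type: if lacunary series are algebraically dependent, then a non-trivial linear combination of them is globally bounded.
\end{abstract}
\maketitle

\section{Introduction}

It is an old question to describe the sets of exponents which can occur in a formal solution of an algebraic functional equation. Every restriction on this set, the \emph{support} of the solution, shows that a whole family of series satisfies no equation, with no information needed on their coefficients.

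One group of results says that the support cannot be too large. Ostrowski~\cite{Ostrowski} and Grigoriev and Singer~\cite{GS} proved that the real exponents of a solution $\sum a_kx^{\mu_k}$ of an algebraic differential equation lie in a finitely generated group. Cano and Fortuny Ayuso~\cite{CF} bound the rational rank of this group, modulo the exponents of the equation, by the order of the equation. They treat differential and $q$-difference equations alike, and show that solutions attaining the bound converge. We study the opposite question: how thin can the support be?

For power series solutions of differential equations, the ratios $\mu_{k+1}/\mu_k$ are bounded by a theorem of Maillet and Ostrowski. Lipshitz and Rubel~\cite{LR} excluded much smaller gaps, but their theorem does not reach exponents of polynomial growth. Some limitation is unavoidable, since Jacobi's series $\sum x^{n^2}$ satisfies an equation of order three. For non-linear $q$-difference equations, the existence, convergence and growth of formal solutions have been studied in \cite{BM,DiVizio,GGL}, among others, but we know of no gap theorem.

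Our results concern \emph{lacunary} series, those whose support contains no infinite recurring pattern (Definition~\ref{def:lac}). This class contains every series such that
\begin{equation}\label{eq:gaps}
\lim_{k\to\infty}(\mu_{k+m}-\mu_k)=\infty\quad\text{for some }m\geq1,
\end{equation}
however slowly the limit is approached.

For $q$-difference equations the answer is complete. Theorem~\ref{th:q} states that if $|q|\neq1$, then \emph{every lacunary solution of a non-trivial polynomial equation}
\[
P\big(x,f(x),f(qx),\dots,f(q^nx)\big)=0
\]
\emph{has finitely many terms}. If the exponents are integers, it is enough that $q$ is not a root of unity, and this condition is clearly necessary. Thus no infinite solution is supported on the squares, on the cubes, or on the numbers $\lfloor k\log\log k\rfloor$. When $|q|\neq1$ and $f$ is a power series of finite non-zero radius, this follows from Fabry's gap theorem~\cite{Fabry}, because the equation continues $f$ beyond its disc. That argument says nothing about entire or divergent series, or about $|q|=1$.

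For differential equations we prove that lacunary solutions are arithmetically rigid (Theorem~\ref{th:diff}). They always converge, which gives a second convergence criterion depending only on the support, besides that of~\cite{CF}. The criteria of \cite{Malgrange,GG} require the linearized equation instead. Moreover, if $\sum a_nx^n\in\Q[[x]]$ is a solution whose gaps tend to infinity, then
\begin{equation}\label{eq:eis}
A(n)\,M^n\,a_n\in\Z\quad\text{for all }n\geq0,
\end{equation}
for some non-zero $A\in\Z[X]$ and some integer $M\geq1$. For a general solution, the P\'olya--Popken bound for the denominator of $a_n$ is $n^{O(n\log n)}$ (see \cite{Mahler}, and \cite{SS} for $p$-adic bounds). Krattenthaler and Rivoal~\cite{KR} obtain factorial denominators when the indicial polynomial splits over $\Q$.

Both results follow from Theorem~\ref{th:main}, in which no functional equation appears. Eisenstein's classical theorem says that an algebraic power series is globally bounded. We show that if several lacunary series are algebraically dependent, then some linear combination of them is globally bounded. The reason is that a gap makes the recursion for the coefficients overdetermined. Usually $a_k$ is found by dividing by the value of the indicial polynomial at $\mu_k$ or at $q^{\mu_k}$. When a gap follows $\mu_k$, several equations are available for $a_k$, and they can be solved by inverting a fixed matrix. In the $q$-difference case this bounds the coefficients from below, while the equation forces the solution to be entire. The use of an absolute value with $|q|\neq1$ together with a global arithmetic bound is familiar for linear $q$-difference equations~\cite{BB}.

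Two natural questions are not settled here. We do not decide whether some infinite series $\sum a_nx^{n^3}$ satisfies a differential equation; we only reduce this to globally bounded series. Nor do we prove that the support of an infinite solution of a $q$-difference equation has positive density.

Section~\ref{sec:notation} contains the definitions and the three lemmas which use lacunarity. Theorem~\ref{th:main} is proved in Section~\ref{sec:relations}, together with a sharper version for linear relations. Section~\ref{sec:solutions} applies them to equations, and Section~\ref{sec:examples} gives examples.

\section{Notation and Technical Lemmas}\label{sec:notation}

Let $K$ be a subfield of $\C$. We write $\Omega_K$ for the field of formal sums $f=\sum_{\mu\in\R}a_\mu x^\mu$, with $a_\mu\in K$, whose support $\supp f=\{\mu:a_\mu\neq0\}$ has finitely many elements below any given bound. We set $[x^\mu]f=a_\mu$ and $\Omega=\Omega_\C$. The sums with finite support are the \emph{generalized polynomials}, and form the ring $K[x^\R]$. The Euler derivation is $\theta f=\sum\mu a_\mu x^\mu$; any differential equation can be written in terms of it. For $q\in\C^*$, with a fixed choice of $\log q$, we put $f(qx)=\sum q^\mu a_\mu x^\mu$.

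A \emph{grid} is a set $\nu+\N\gamma_1+\dots+\N\gamma_m$ with all $\gamma_j>0$, and $f$ is \emph{grid-based} if its support lies in a grid. Finite unions and sums of grids are contained in grids. By Dickson's lemma, the non-negative elements of a grid lie in a finitely generated submonoid of $\R_{\geq0}$.

Given an absolute value on $K$, the \emph{radius} of $f$ is
\[
\rho(f)=\liminf_{\mu\to\infty}|a_\mu|^{-1/\mu}\in[0,\infty].
\]
A grid has polynomially many elements below $T$. Hence $\sum|a_\mu|r^\mu<\infty$ if $f$ is grid-based and $0<r<\rho(f)$, and the grid-based series with $\rho(f)\geq R>0$ form a ring $\OO_R$. We call $f$ \emph{convergent} if it is grid-based and $\rho(f)>0$ for the usual absolute value.

For a finite tuple $\omega$ of elements of $K$ and $a\in\Z[\omega]$, set
\[
\|a\|=\min\Big\{\sum_\beta|c_\beta|\,2^{|\beta|}\ :\ a=\sum_\beta c_\beta\,\omega^\beta,\ c_\beta\in\Z\Big\}.
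\]
This size is subadditive and submultiplicative, and does not increase when $\omega$ is enlarged. For each absolute value on $K$ there is a constant $c$ such that $|a|\leq\|a\|^c$.

\begin{definition}
A series $f\in\Omega_K$ is \emph{globally bounded} over $K$ if it is grid-based, its coefficients lie in $\Z[\omega]$ for some $\omega$, and $\sum\|a_\mu\|r^\mu<\infty$ for some $r>0$. These series form a ring $\EE_K$ containing $K[x^\R]$.
\end{definition}

A globally bounded series has positive radius for every absolute value. For $\sum a_nx^n\in\Q[[x]]$ we recover the usual notion: the series lies in $\EE_\Q$ if and only if it converges and $M^{n+1}a_n\in\Z$ for some $M\geq 1$ and all $n$.

\begin{definition}\label{def:lac}
A set $A\subset\R$ \emph{recurs} in $S\subset\R$ if there is a sequence $t_j\to+\infty$ such that, for each $e\in A$, we have $t_j+e\in S$ for all large $j$. The set $S$ is \emph{lacunary} if no infinite set recurs in it. A series is lacunary if its support is.
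\end{definition}

For sets of positive integers this is Ruppert's notion of a translation-finite set~\cite{Ruppert}. Condition~\eqref{eq:gaps} prevents any set of $m+1$ elements from recurring, so it implies lacunarity. Subsets and translates of lacunary sets are lacunary. So are finite unions: if a countable set $A$ recurs in $S_1\cup S_2$, a diagonal subsequence splits it into two sets recurring in $S_1$ and in $S_2$. Hence the lacunary series form a $K[x^\R]$-module.

The first lemma recovers the initial coefficients of $n$ lacunary series from a single linear combination of them, using only finitely many constants.

\begin{lemma}\label{le:key}
Let $S$ be lacunary and let $b_1,\dots,b_n\in\Omega_K$ be linearly independent over $K[x^\R]$. There are finite sets $G\subset\R$ and $C\subset K$, and a number $s_0$, with the following property. If $s\geq s_0$ and $w_1,\dots,w_n\in\Omega_K$ are supported in $S\cap[s,\infty)$, then for each $l$ there are $c_\gamma\in C$ such that
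\[
[x^s]w_l=\sum_{\gamma\in G}c_\gamma\,[x^{s+\gamma}]\sum_{k=1}^nb_kw_k .
\]
\end{lemma}

\begin{proof}
We construct finite sets $\{0\}=E_0\subset E_1\subset\cdots\subset\R_{\geq0}$. Given $E_i$, the series $x^eb_k$, for $e\in E_i$ and $1\leq k\leq n$, are linearly independent over $K$. The functionals $[x^\gamma]$ generate the dual of their span. Hence there are a finite set $G_i$ and constants $c_{i,l,\gamma}\in K$ such that
\begin{equation}\label{eq:dual}
u_{0,l}=\sum_{\gamma\in G_i}c_{i,l,\gamma}\,[x^\gamma]\sum_{e\in E_i}\sum_k u_{e,k}\,x^eb_k
\end{equation}
for all $u_{e,k}\in K$. Let $E_{i+1}$ be the union of $E_i$ and the finite set of non-negative differences $\gamma-\lambda$, with $\gamma\in G_i$ and $\lambda\in\bigcup_k\supp b_k$.

Say that $i$ is \emph{good} for $s$ if $s+(E_{i+1}\setminus E_i)$ does not meet $S$. For $\gamma\in G_i$, the coefficient $[x^{s+\gamma}]\sum b_kw_k$ involves only the numbers $u_{e,k}=[x^{s+e}]w_k$ with $e\in E_{i+1}$. If $i$ is good for $s$, those with $e\notin E_i$ vanish, and \eqref{eq:dual} gives the required formula.

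It remains to find $I$ such that every $s\geq I$ has a good index $i\leq I$. We can then take $s_0=I$, $G=\bigcup_{i\leq I}G_i$ and $C=\{0\}\cup\{c_{i,l,\gamma}:i\leq I\}$. If there is no such $I$, then for each $j$ there is $t_j\geq j$ with no good index $i\leq j$. After passing to a diagonal subsequence, we find for each $i$ an element $e_i\in E_{i+1}\setminus E_i$ with $t_j+e_i\in S$ for all large $j$. The $e_i$ are distinct, so an infinite set recurs in $S$, a contradiction.
\end{proof}

\begin{lemma}\label{le:bounded}
Let $S$ be the support of a lacunary series and let $\alpha:\R\to\R_{\geq0}$ vanish outside $S$. Suppose that
\[
\alpha(s)\leq B+\sum_{d>0}\kappa(d)\,\alpha(s-d)
\]
for all large $s\in S$, where $B$ is a constant, $\kappa\geq0$ and $\sum_d\kappa(d)<\infty$. Then $\alpha$ is bounded.
\end{lemma}

\begin{proof}
Otherwise there are $t_j\to\infty$ with $\alpha(t_j)=\max_{s\leq t_j}\alpha(s)\to\infty$. Let $\Delta$ be the countable monoid generated by $\{d:\kappa(d)>0\}$. Along a subsequence, the limit $\beta(d)=\lim_j\alpha(t_j-d)/\alpha(t_j)\in[0,1]$ exists for every $d\in\Delta$. The set $A=\{d\in\Delta:\beta(d)>0\}$ contains $0$, and $-A$ recurs in $S$. For $d\in A$, dominated convergence gives $\beta(d)\leq\sum_{d'>0}\kappa(d')\beta(d+d')$. Thus $A$ has no largest element, so it is infinite, a contradiction.
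\end{proof}

The last lemma allows us to return from a linear combination of derivatives or dilates of $f$ to $f$ itself.

\begin{lemma}\label{le:invert}
Let $f=\sum a_\mu x^\mu\in\Omega_K$ be lacunary, and let $y_k=\sum\psi_k(\mu)a_\mu x^\mu$ for finitely many functions $\psi_k:\supp f\to K$. Let $g=\sum c_ky_k$, where the $c_k\in K[x^\R]$ are not all zero. Let $d_0$ be the least exponent occurring in the $c_k$, and assume that $\Psi=\sum_k([x^{d_0}]c_k)\psi_k$ has finitely many zeros.
\begin{enumerate}
\item If $g$ is a generalized polynomial, or is grid-based, then so is $f$.
\item If $\log^+|\psi_k(\mu)|$ and $\log^+|1/\Psi(\mu)|$ are $O(\mu)$ and $\rho(g)>0$, then $\rho(f)>0$.
\item If these quantities are $o(\mu)$, then $\rho(f)\geq\rho(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d_0=0$. Let $F$ be the finite set of positive exponents of the $c_k$, and put $\Psi_d=\sum_k([x^d]c_k)\psi_k$ and $S=\supp f$. For $s\in S$,
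\begin{equation}\label{eq:linrec}
\Psi(s)\,a_s=[x^s]g-\sum_{d\in F,\ s-d\in S}\Psi_d(s-d)\,a_{s-d}.
\end{equation}
The decreasing sequences in $S$ with steps in $F$ have bounded length. Indeed, given such sequences with lengths tending to infinity, their first terms tend to infinity, and along a subsequence their $i$-th steps are eventually constant for each $i$. This produces an infinite set recurring in $S$.

Therefore repeated substitution in \eqref{eq:linrec} stops after a bounded number of rounds. There is a finite set $F'$ such that, for large $s\in S$, the coefficient $a_s$ is a sum of boundedly many terms of the following form: a coefficient $\pm[x^{s'}]g$, multiplied by boundedly many factors $1/\Psi(s'')$ and $\Psi_d(s'')$, where all $s',s''$ lie in $s-F'$. The three statements follow.
\end{proof}

\section{Algebraic Relations among Lacunary Series}\label{sec:relations}

\begin{theorem}\label{th:main}
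Let $\RR$ be either $\EE_K$ or the ring of convergent series in $\Omega_K$. If the lacunary series $y_1,\dots,y_n\in\Omega_K$ are algebraically dependent over $\RR$, then
\[
c_1y_1+\dots+c_ny_n\in\RR
\]
for some $c_1,\dots,c_n\in K[x^\R]$, not all zero.
\end{theorem}

For linear relations nothing is lost in the radius.

\begin{theorem}\label{th:linear}
Fix an absolute value on $K$ and a real number $R>0$. If the lacunary series $y_1,\dots,y_n\in\Omega_K$ satisfy a polynomial relation of total degree one over $\RR=\OO_R$, then the conclusion of Theorem~\ref{th:main} holds for this ring.
\end{theorem}

The two proofs differ only in their final estimates.

\medskip
\noindent\emph{Reduction to a recursion with finitely many constants.}
We use induction on $n$. Let $P\in\RR[Y_1,\dots,Y_n]$ be non-zero, of least total degree, with $P(y)=0$. Multiplying the $y_k$ and the coefficients of $P$ by powers of $x$, we may assume that all their exponents are non-negative. Set $b_k=\frac{\partial P}{\partial Y_k}(y)$.

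Suppose first that $\sum c_kb_k=0$, where $c_k\in K[x^\R]$ and, say, $c_n\neq0$. The polynomial $\sum c_k\,\partial P/\partial Y_k$ vanishes at $y$ and has smaller degree than $P$, so it is zero. Hence $P(Y+Tc)=P(Y)$, and the choice $T=-Y_n/c_n$ gives
\[
P(Y)=P(Z_1/c_n,\dots,Z_{n-1}/c_n,0),\qquad Z_k=c_nY_k-c_kY_n .
\]
This is impossible if $n=1$. If $n>1$, the $n-1$ lacunary series $z_k=c_ny_k-c_ky_n$ satisfy a non-trivial relation over $\RR$ of degree at most $\deg P$. By induction a non-trivial combination of the $z_k$ lies in $\RR$, and it is a non-trivial combination of the $y_k$.

From now on the $b_k$ are linearly independent over $K[x^\R]$, and we shall prove that every $y_k$ belongs to $\RR$. Let $S$ be the union of the supports of the $y_k$, and take $G$, $C$ and $s_0$ from Lemma~\ref{le:key}. Since the $b_k$ have no negative exponents, we may assume that $G\subset[0,\ell]$ for some $\ell$. Fix $N>\max(s_0,\ell)$.

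For $s\geq N$, write $y=y^{<s}+w$, where $y^{<s}$ collects the terms of exponent less than $s$. By Taylor's formula, $P(y^{<s})$ and $-\sum b_kw_k$ differ by a series with exponents at least $2s$, and $2s>s+\ell$. Lemma~\ref{le:key} therefore gives
\begin{equation}\label{eq:key}
[x^s]y_l=-\sum_{\gamma\in G}c_\gamma\,[x^{s+\gamma}]P(y^{<s}).
\end{equation}
The constants $c_\gamma$ depend on $s$ and $l$, but they belong to the finite set $C$.

Write $P(y^{<N}+W)=\sum_\beta Q_\beta W^\beta$. The $Q_\beta$ lie in $\RR$ and have non-negative exponents. The right-hand side of \eqref{eq:key} is a finite sum of terms
\begin{equation}\label{eq:terms}
-c_\gamma\,[x^\lambda]Q_\beta\,\prod_{i=1}^m[x^{s_i}]y_{k_i},
\qquad s+\gamma=\lambda+s_1+\dots+s_m,
\end{equation}
where $W^\beta=W_{k_1}\cdots W_{k_m}$ and $s_i\in S\cap[N,s)$.

Let us deduce that $S$ lies in a grid. If $s\in S$ and $s\geq N$, some term \eqref{eq:terms} is non-zero, and then
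\[
s-\ell=\varepsilon+\sum_{i=1}^m(s_i-\ell),\qquad\varepsilon=\lambda-\gamma+(m-1)\ell .
\]
We have $\varepsilon\geq0$. This is clear for $m\geq2$, while $\varepsilon=s-s_1$ for $m=1$ and $\varepsilon=s-\ell$ for $m=0$. The $Q_\beta$ are grid-based, so all these numbers $\varepsilon$ lie in a finitely generated submonoid of $\R_{\geq0}$. By induction on $s$, so does $s-\ell$. Thus the $y_k$ are grid-based.

\begin{proof}[Conclusion of the proof of Theorem~\ref{th:main}]
If $\RR=\EE_K$, choose a tuple $\omega$ which contains $C$ and the coefficients of $y^{<N}$, and for which all the $Q_\beta$ are globally bounded. By \eqref{eq:terms} and induction, all the coefficients of the $y_k$ lie in $\Z[\omega]$. In the convergent case, let $\|\cdot\|$ stand for the usual absolute value.

Let $c=\max_{a\in C}\|a\|$. For small $r>0$ and $T\in S$ with $T\geq N$, put
\[
H=\sum_{N\leq s\leq T}r^s\max_l\big\|[x^s]y_l\big\|,
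\]
and let $H'$ be the same sum without the term $s=T$. Estimate each term \eqref{eq:terms}, multiply by $r^s=r^{\lambda-\gamma}r^{s_1}\cdots r^{s_m}$, and add. We obtain
\[
H\leq\sum_{m=0}^{\deg P}h_m\,H'^{\,m},\qquad
h_m=c\sum_{\gamma\in G}\ \sum_{|\beta|=m}\ \sum_\lambda\big\|[x^\lambda]Q_\beta\big\|\,r^{\lambda-\gamma}.
\]
Here $\lambda$ is restricted to $\lambda-\gamma\geq N$ when $m=0$, and to $\lambda-\gamma>0$ when $m=1$. The $h_m$ do not depend on $T$. As $r\to0$ we have $h_0\leq Mr^N$ for some $M>0$, $h_1\to0$, and $h_m=O(r^{-\ell})$ for $m\geq2$. Since $N>\ell$, we can fix $r$ so small that $H'\leq2Mr^N$ implies $H\leq2Mr^N$. By induction this bound holds for every $T$, so $y_k\in\RR$ for all $k$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{th:linear}]
Now $P=b_0+\sum b_kY_k$, with all $b_k\in\OO_R$. Fix $0<r<R$, and let $\alpha(s)=r^s\max_l|[x^s]y_l|$ and $c=\max_{a\in C}|a|$. Equation~\eqref{eq:key} yields the inequality of Lemma~\ref{le:bounded}, with
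\[
B=c\,\sup_s r^s\sum_{\gamma\in G}\big|[x^{s+\gamma}]b_0\big|,\qquad
\kappa(d)=c\,r^d\sum_{\gamma\in G}\sum_{k=1}^n\big|[x^{d+\gamma}]b_k\big| .
\]
Both $B$ and $\sum\kappa(d)$ are finite because $r<R$. Hence $\alpha$ is bounded, and $\rho(y_k)\geq r$ for every $r<R$.
\end{proof}

\section{Lacunary Solutions}\label{sec:solutions}

\subsection{Two facts about radii}

Let $K\subset\C$ be finitely generated over $\Q$, with transcendence basis $z=(z_1,\dots,z_e)$. By a \emph{Gauss absolute value} on $K$ we mean an extension of the $p$-adic Gauss norm of $\Q(z)$, for some prime $p$. Given an embedding $\varphi:K\to\C$, we write $g^\varphi$ for the series obtained by applying $\varphi$ to the coefficients of $g$, leaving the exponents unchanged. The following lemma is a form of Liouville's inequality.

\begin{lemma}\label{le:liouville}
Let $K$ be as above.
\begin{enumerate}
\item Given a Gauss absolute value and a tuple $\omega$, there is $c$ such that $|a|\geq\|a\|^{-c}$ for all non-zero $a\in\Z[\omega]$. In particular, every $g\in\EE_K$ with infinite support has finite radius for this absolute value.
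\item Let $g\in\EE_K$ have infinite support. For every finite set $Z\subset K$ and every $\varepsilon>0$ there is an embedding $\varphi:K\to\C$ such that $\rho(g^\varphi)<\infty$ and $|\varphi(a)-a|<\varepsilon$ for $a\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-zero $D\in\Z[z]$ such that all the $D\omega_i$ are integral over $\Z[z]$. For non-zero $a\in\Z[\omega]$, put $m=\lfloor\log_2\|a\|\rfloor$ and $a^*=D^ma$. An expression of $a$ realizing $\|a\|$ has degree at most $m$, so $a^*$ is integral over $\Z[z]$. Its norm $N_a$ from $K$ to $\Q(z)$ is thus a non-zero element of $\Z[z]$.

Call $\zeta\in\C^e$ \emph{generic} if its coordinates are algebraically independent over $\Q$. Almost every $\zeta$ is generic. For such a point, $N_a(\zeta)=\prod\varphi(a^*)$, where $\varphi$ runs over the embeddings with $\varphi(z)=\zeta$. When $\zeta$ stays in a given ball, the numbers $\varphi(D)$ and $\varphi(D\omega_i)$ are bounded by some $B\geq1$, and $|\varphi(a^*)|\leq\|a\|B^m$. Hence
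\begin{equation}\label{eq:upper}
|\varphi(a^*)|\leq\|a\|^c\quad\text{and}\quad|N_a(\zeta)|\leq\|a\|^c,
\end{equation}
with $c$ depending on the ball but not on $a$. By continuity, the second bound holds on the whole ball.

(1) By Cauchy's inequalities, the coefficients of $N_a$ are integers of modulus at most $\|a\|^c$. Its Gauss norm is therefore at least $\|a\|^{-c}$. The element $N_a/a=D^mN_a/a^*$ is integral over $\Z[z]$, so its Gauss absolute value is at most $1$. This gives $|a|\geq\|a\|^{-c}$.

(2) Write $g=\sum a_\mu x^\mu$, so that $\log\|a_\mu\|=O(\mu)$ on $\supp g$. The functions $u_\mu=\mu^{-1}\log|N_{a_\mu}|$, for $\mu\geq1$ in $\supp g$, are subharmonic on $\C^e$. By \eqref{eq:upper} they are uniformly bounded above on compact sets. Such a sequence either tends to $-\infty$ uniformly on compact sets, or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem~4.1.9]{Hormander}. The first case is excluded, because a non-zero integer polynomial has modulus at least $1$ somewhere on the unit torus. Hence $\limsup u_\mu(\zeta)>-\infty$ for almost every $\zeta$. (If $e=0$, simply $u_\mu\geq0$.)

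Let $\zeta$ be a generic point with this property, and let $\varphi$ be any embedding with $\varphi(z)=\zeta$. The quotient $N_{a_\mu}(\zeta)/\varphi(a_\mu)$ has modulus at most $e^{O(\mu)}$ by \eqref{eq:upper}, so $\rho(g^\varphi)<\infty$. Finally, write $K=\Q(z)[\eta]$. Since $\eta$ is a simple root of its minimal polynomial, it moves continuously with $z$. Taking $\zeta$ close to $z$, we can thus choose $\varphi$ as close as we wish to the inclusion on $Z$.
\end{proof}

The next proposition replaces Fabry's theorem for real exponents and for non-archimedean absolute values.

\begin{proposition}\label{pr:fabry}
Let $f\in\Omega_K$ be a lacunary root of a non-zero polynomial with coefficients in $\OO_R$, where $0<R<\infty$. Then $\rho(f)\geq R$ in each of the following cases:
\begin{enumerate}
\item $K=\C$, with its usual absolute value;
\item $K$ is finitely generated and has a Gauss absolute value, and both $f$ and the coefficients of the polynomial have integer exponents.
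\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the field of fractions of $\OO_R$ in the first case, and of $\OO_R\cap K((x))$ in the second. It is stable under $\theta$, and so is its finite extension $\mathcal M(f)$. Hence $f,\theta f,\dots,\theta^nf$ are linearly dependent over $\OO_R$ for some $n$. By Theorem~\ref{th:linear}, some non-trivial combination $g=\sum c_k\theta^kf$ lies in $\OO_R$.

We apply Lemma~\ref{le:invert}(3) with $\psi_k(\mu)=\mu^k$. The function $\Psi$ is a non-zero polynomial, and it suffices to check that $\log^+|1/\Psi(\mu)|=O(\log\mu)$. This is obvious in the first case. In the second it follows from Lemma~\ref{le:liouville}(1), taking for $\omega$ the coefficients of $\Psi$.
\end{proof}

\subsection{$q$-difference equations}

\begin{theorem}\label{th:q}
Let $f\in\Omega$ be a lacunary series with infinite support.
\begin{enumerate}
\item If $q_0,\dots,q_n\in\C^*$ have distinct moduli, then $f(q_0x),\dots,f(q_nx)$ are algebraically independent over $\C[x^\R]$.
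\item If $f\in\C((x))$ and $q\in\C^*$ is not a root of unity, then the series $f(q^ix)$, $i\geq0$, are algebraically independent over $\C(x)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $f\in\Omega$ have infinite support $\mu_0<\mu_1<\cdots$ and satisfy a non-trivial polynomial $q$-difference equation. Assume that $|q|\neq1$, or that $f\in\C((x))$ and $q$ is not a root of unity. Then some infinite set recurs in $\supp f$. In particular,
\[
\liminf_{k\to\infty}(\mu_{k+m}-\mu_k)<\infty\quad\text{for every }m\geq1 .
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:q}]
In case (1), order the $q_i$ by increasing modulus. In case (2), put $q_i=q^i$. If some automorphism of $\C$ sends $q$ off the unit circle, applying it reduces (2) to (1). Otherwise $q$ is algebraic and, by Kronecker's theorem, it is not an algebraic integer. So in case (2) we may assume that $|q|_p>1$ for some $p$-adic absolute value on the number field $\Q(q)$.

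Let $y_i=f(q_ix)$. Suppose that the statement fails, and take the least $n$ for which there is a non-trivial relation $P(y_0,\dots,y_n)=0$. Its coefficients lie in $\C[x^\R]$, and in $\C[x]$ in case (2). By minimality, $P(y_0,\dots,y_{n-1},Y)$ is a non-zero polynomial in $Y$.

By Theorem~\ref{th:main}, some non-trivial combination $g=\sum c_iy_i$ is globally bounded, with coefficients in a ring $\Z[\omega]$. We use Lemma~\ref{le:invert} with $\psi_i(\mu)=q_i^\mu$. The function $\Psi$ has finitely many zeros on $\supp f$: in case (1) one of its terms dominates, and in case (2) it is a non-zero polynomial in $q^\mu$. Hence $g$ has infinite support, and $\supp f$ lies in a grid $\nu+\sum\N\gamma_j$. In case (2) we take a grid $\nu+\N$ with $\nu\in\Z$.

Let $K$ be the field generated by $\omega$, the numerical coefficients of $P$ and of the $c_i$, the numbers $q_i^\nu$ and $q_i^{\gamma_j}$, and the coefficients of $f$ at the zeros of $\Psi$. It is finitely generated, and by \eqref{eq:linrec} it contains all the coefficients of $f$.

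We claim that $K$ has an absolute value for which $\rho(g)<\infty$ and
\begin{equation}\label{eq:dom}
|q_i^\mu|\geq c\,e^{\delta\mu}\,|q_{i-1}^\mu|\qquad(1\leq i\leq n,\ \mu\in\supp f),
\end{equation}
with $c,\delta>0$. In case (2), extend $|\cdot|_p$ to a Gauss absolute value and use Lemma~\ref{le:liouville}(1). In case (1), choose $\delta>0$ with $|q_i/q_{i-1}|>e^\delta$ for all $i$. Lemma~\ref{le:liouville}(2) provides an embedding $\varphi$ with $\rho(g^\varphi)<\infty$ and
\[
\big|\varphi(q_i^{\gamma_j}/q_{i-1}^{\gamma_j})\big|\geq e^{\delta\gamma_j}\quad\text{for all }i,j .
\]
Then $a\mapsto|\varphi(a)|$ has the required properties.

All radii now refer to this absolute value. On $\supp f$ we have $\log|q_i^\mu|=O(\mu)$, and by \eqref{eq:dom} one term of $\Psi(\mu)$ dominates the others for large $\mu$. Since $\rho(g)>0$, Lemma~\ref{le:invert}(2) gives $\rho(f)>0$, hence $\rho(y_n)>0$. By \eqref{eq:dom},
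\[
\rho(y_i)\geq e^\delta\rho(y_n)\quad\text{for }i<n .
\]
It follows that $\rho(y_n)\leq\rho(g)<\infty$. Put $R=e^\delta\rho(y_n)$. Then $y_n$ is a root of the non-zero polynomial $P(y_0,\dots,y_{n-1},Y)\in\OO_R[Y]$. Proposition~\ref{pr:fabry}, applied to $y_n^\varphi$ in case (1) and to $y_n$ in case (2), gives $\rho(y_n)\geq e^\delta\rho(y_n)$. This is a contradiction.
\end{proof}

\subsection{Differential equations}

The first part of the next theorem also covers \emph{mixed} equations, that is, polynomial relations among the series $\theta^j(f(q^ix))$ with $|q|\neq1$.

\begin{theorem}\label{th:diff}
Let $f\in\Omega$ be lacunary.
\begin{enumerate}
\item If $f$ satisfies a non-trivial differential or mixed equation whose coefficients are convergent series, then $f$ is convergent.
\item Assume that $f$ satisfies a non-trivial differential equation with coefficients in $\C[x^\R]$, and let $K$ contain the coefficients and the exponents of $f$. Then $Lf\in\EE_K$ for some non-zero operator $L=\sum c_k\theta^k$ with $c_k\in K[x^\R]$. If the gaps of $f$ tend to infinity, one can take $L\in K[\theta]$.
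\item If in (2) the field $K$ is algebraic over $\Q$ and $f$ has infinite support, then $0<\rho(f)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{th:main}, some non-trivial combination of the series $\theta^j(f(q^ix))$ is convergent. The corresponding function $\Psi$ has the form $\sum_iA_i(\mu)q^{i\mu}$, where the $A_i$ are polynomials, not all zero. One term dominates for large $\mu$, so parts (1) and (2) of Lemma~\ref{le:invert} show that $f$ is convergent.

(2) The series $\theta^kf$ lie in $\Omega_K$. Expanding the coefficients of the equation in a basis of $\C$ over $K$, we obtain a non-trivial equation over $K[x^\R]$. Theorem~\ref{th:main} then provides $L$. We may assume that the least exponent in the $c_k$ is $0$. If the gaps tend to infinity, the sum in \eqref{eq:linrec} is empty for large $s$. Hence, apart from finitely many terms, $\Psi(\theta)f$ is a subseries of $Lf$, and so it lies in $\EE_K$.

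(3) The series $Lf$ is globally bounded over a number field, and it has infinite support by Lemma~\ref{le:invert}(1). A number field has finitely many embeddings, so Lemma~\ref{le:liouville}(2) holds with $\varphi$ equal to the inclusion. Thus $\rho(f)\leq\rho(Lf)<\infty$, while $\rho(f)>0$ by (1).
\end{proof}

Taking $K=\Q$ in (2), we obtain the statement announced in the Introduction.

\begin{corollary}\label{co:eis}
If $\sum a_nx^n\in\Q[[x]]$ satisfies a non-trivial algebraic differential equation and its gaps tend to infinity, then \eqref{eq:eis} holds for some non-zero $A\in\Z[X]$ and some integer $M\geq1$.
\end{corollary}

\section{Examples}\label{sec:examples}

Consider three series with the same support and with radius $1$:
\[
f_1=\sum_{n\geq0}x^{n^2},\qquad f_2=\sum_{n\geq0}\frac{x^{n^2}}{n^2+1},\qquad f_3=\sum_{n\geq0}\frac{x^{n^2}}{n!}.
\]
By Theorem~\ref{th:q}, none of them satisfies a $q$-difference equation unless $q$ is a root of unity. The series $f_1$ satisfies an algebraic differential equation, by Jacobi's theorem, and so does $f_2$, because $(\theta+1)f_2=f_1$. Infinitely many primes divide the denominators of $f_2$, so the operator $L$ cannot be omitted from Theorem~\ref{th:diff}.

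The series $f_3$ satisfies no algebraic differential equation. Otherwise, by Corollary~\ref{co:eis}, $n!$ would divide $A(n^2)M^{n^2}$ for all $n$. But for a prime $p\nmid M$, the $p$-adic valuation of $n!$ grows linearly, whereas that of $A(n^2)$ is $O(\log n)$. The coefficients of $f_3$ obey the bounds of Maillet, P\'olya--Popken and Sibuya--Sperber, so these do not distinguish it from $f_1$.

Next, let $h$ be a rational function of degree at least $2$ with $h(0)=0$, and assume that $q=h'(0)$ is neither zero nor a root of unity. The linearizing series $f=x+\cdots$, defined by $f(qx)=h(f(x))$, is not a polynomial, as one sees by comparing degrees. It is entire when $h$ is a polynomial and $|q|>1$, and it may diverge when $|q|=1$. Theorem~\ref{th:q} shows that it is never lacunary.

Finally, we examine the limits of Theorem~\ref{th:main}. The lacunary series
\[
\vartheta_2=\sum_{n\in\Z}x^{(n+1/2)^2},\qquad\vartheta_3=\sum_{n\in\Z}x^{n^2},\qquad\vartheta_4=\sum_{n\in\Z}(-1)^nx^{n^2}
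\]
satisfy $\vartheta_3^4=\vartheta_2^4+\vartheta_4^4$, although no non-trivial combination of them over $\C[x^\R]$ is a generalized polynomial. Hence the theorem fails for $\RR=K[x^\R]$. Nor can lacunarity be weakened to density zero. The divergent series $y=\sum(2^k)!\,x^{2^k}$ and its square are algebraically dependent, and both supports have density zero. If a non-trivial combination $c_1y+c_2y^2$ were convergent, then $y$ would be convergent by Theorem~\ref{th:diff}(1).

\end{document}
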